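\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathds{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\sig}{\boldsymbol{\sigma}}
\newcommand{\vF}{v_{\rm F}}
\newcommand{\vc}{v_{\rm c}}
\newcommand{\pscal}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\newcommand{\utr}{\underline{\rm tr}\,}

\begin{document}

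\title{Hartree-Fock ground states of graphene at every Fermi velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Hartree-Fock model of graphene of Hainzl, Lewin and Sparber, whose ground states have been constructed only for a large enough Fermi velocity $\vF$. We remove this restriction. The model has a phase transition at a velocity $\vc$ with $0.82<\vc<0.83$. For $\vF\geq\vc$ the vacuum is the massless Dirac sea. For $\vF<\vc$ there are exactly two vacua, and they are massive. For every $\vF>0$ and every defect of finite Coulomb energy, we then show that the energy relative to the vacuum has a minimizer which solves the Hartree-Fock equation. At the single value $\vF=\vc$, this minimizer is obtained in an enlarged energy space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

At low energy, the electrons of graphene are described by a two-dimensional Dirac operator without mass. Their Coulomb coupling constant $\alpha=1/\vF$, where $\vF$ is the Fermi velocity in atomic units, is of order one. A basic question is whether the interaction can then generate a mass and turn the semi-metal into an insulator.

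Hainzl, Lewin and Sparber~\cite{HLS} gave a rigorous treatment of the Hartree-Fock approximation, building on the Bogoliubov-Dirac-Fock (BDF) theory of~\cite{CI,HLSe,HLSo}. In the preprint version of their paper, they show that the massless Dirac sea is the unique translation-invariant ground state if $\vF\geq2.0560$. Under the corresponding strict inequality, they also construct a ground state in the presence of a defect. In the journal version, which we quote from the account of Borrelli and Morellini~\cite[Sec.~2]{BM}, this number is replaced by the smallest velocity $\vc$ for which a certain Hardy-type inequality holds.\footnote{The existence theorem is recorded in~\cite{BM} with the hypothesis $\vF\geq\vc$. The proof in the preprint version of~\cite{HLS} needs a strict inequality, and the case of equality is left open there.} The rigorous estimate given in~\cite{BM} is $\vc<2.0560$, together with a numerical value $\vc\simeq0.36$. Global well-posedness of the dynamics is proved there for $\vF\geq\vc$. We know of no rigorous result below $\vc$, where the kinetic energy no longer controls the exchange term.

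In the physics literature, a gap is predicted to open at strong coupling~\cite{Kh}. The gap equation with renormalized velocity was derived from a variational ansatz by Sabio, Sols and Guinea~\cite{SSG}. Popovici, Fischer and von Smekal~\cite{PFS} computed numerically that, for the unscreened interaction, a massive solution bifurcates at $\alpha=1.21(1)$.

In this work we treat all velocities $\vF>0$. We prove that $\vc$ is the exact threshold for the generation of a mass, and that
$$0.82<\vc<0.83,\qquad\text{hence}\qquad 1.20<1/\vc<1.22.$$
This agrees with~\cite{PFS} and rules out the value $0.36$. It also shows that the velocity $\vF\simeq1.1$ used for graphene in~\cite{BM} lies in the massless phase. Below $\vc$ there are exactly two vacua, with opposite masses (Theorem~\ref{thm:free}). They are stable under arbitrary local perturbations, and any state of finite energy is a Hilbert-Schmidt perturbation of one of them (Theorem~\ref{thm:finite}). Our main result, Theorem~\ref{thm:main}, gives a ground state for every $\vF>0$ and every defect of finite Coulomb energy. At $\vF=\vc$ it is found in a class containing that of~\cite{HLS}, and we do not know whether it belongs to the smaller class (Remark~\ref{rmk:critical}).

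Our starting point is that the generated mass restores the Hardy-type inequality, exactly at its critical constant. This is a Perron-Frobenius argument of a kind familiar in BCS theory~\cite{HS,DGHL}. Criticality means that minimizing sequences have no obvious bound on their kinetic energy. We therefore write the energy as a sum of non-negative terms which make sense for \emph{every} density matrix, and we prove that it is weakly lower semi-continuous on this compact set. The kinetic energy is estimated afterwards. To do so, we split off the zero mode of the critical operator, as in the derivation of Ginzburg-Landau theory in~\cite{FHSS}, and we control its amplitude by means of the ultraviolet cut-off and the Pauli principle.

Section~\ref{sec:model} recalls the model. The vacua are determined in Section~\ref{sec:free}. In Section~\ref{sec:defects} we define the relative energy and state Theorems~\ref{thm:finite} and~\ref{thm:main}, which are proved in Sections~\ref{sec:proof-finite} and~\ref{sec:proof-main}. The bounds on $\vc$ are derived in the Appendix.

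\section{The Hartree-Fock model}\label{sec:model}

The model of~\cite{HLS} has an ultraviolet cut-off $\Lambda$. All the terms of the energy scale in the same way under dilations, so we may take $\Lambda=1$. Let $B$ be the open unit disc, $p=-i\nabla$, $\Pi=\1_B(p)$ and $\gH=\Pi L^2(\R^2,\C^2)$. Operators on $\gH$ are extended by zero to $L^2(\R^2,\C^2)$ when needed. The Fourier transform is unitary, $\gS^r$ denotes the Schatten classes, and the constants $c,C>0$ depend only on $\vF$ unless stated otherwise.

A \emph{state} is an operator $\gamma$ on $\gH$ with $0\leq\gamma\leq1$. With $\gamma_{\rm ren}=\gamma-1/2$, its formal energy in the presence of a defect of charge density $\nu$ is
\begin{equation}\label{eq:HF}
\vF\tr(\sig\cdot p\,\gamma_{\rm ren})+\frac12D(\rho,\rho)-D(\rho,\nu)-\frac12\iint\frac{|\gamma_{\rm ren}(x,y)|^2}{|x-y|}\,dx\,dy .
\end{equation}
Here $\sig=(\sigma_1,\sigma_2)$, $\rho(x)=\rho_{\gamma_{\rm ren}}(x)=\tr_{\C^2}\gamma_{\rm ren}(x,x)$, and
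$$D(\rho,\nu)=2\pi\int_{\R^2}\frac{\overline{\hat\rho(k)}\,\hat\nu(k)}{|k|}\,dk$$
is the Coulomb scalar product. It defines the real Hilbert space $\cC=\dot H^{-1/2}(\R^2)$.

Because of the cut-off, evaluation at a point is continuous on $\gH$, and every bounded operator $A$ on $\gH$ has a bounded continuous kernel. We write
$$A_y:=A(\cdot,y)=A\,\Pi_y .$$
This is a $2\times2$ matrix-valued function whose columns belong to $\gH$. Norms and scalar products of such functions are summed over the columns. We have $\|A_y\|\leq\|A\|$ and $\int\|A_y\|^2dy=\|A\|^2_{\gS^2}$.

The exchange term is expressed through the operator $K=\Pi(2|x|)^{-1}\Pi$, which acts in Fourier space as
$$(K\phi)(p)=\frac1{4\pi}\int_B\frac{\phi(q)}{|p-q|}\,dq .$$
It is compact and non-negative on $L^2(B)$, and it maps bounded functions to continuous functions on $\overline B$. Kato's inequality~\cite{Herbst} reads
\begin{equation}\label{eq:Kato}
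K\leq\kappa|p|,\qquad \kappa=\frac{\Gamma(1/4)^2}{4\,\Gamma(3/4)^2}.
\end{equation}
A superscript $y$ denotes the translate of an operator, $M^y=e^{-iy\cdot p}Me^{iy\cdot p}$. Thus
\begin{equation}\label{eq:Ky}
K^y=\Pi\frac1{2|x-y|}\Pi=\frac1{4\pi}\int_{|k|\leq2}e^{-ik\cdot y}\,\Pi e^{ik\cdot x}\Pi\,\frac{dk}{|k|}.
\end{equation}
Similarly, the compression to $\gH$ of the exchange operator with kernel $A(x,y)/|x-y|$ is
\begin{equation}\label{eq:X}
X_A=\frac1{2\pi}\int_{|k|\leq2}\Pi e^{ik\cdot x}Ae^{-ik\cdot x}\Pi\,\frac{dk}{|k|},\qquad \|X_A\|\leq2\|A\|.
\end{equation}
If $A=f(p)$, then $X_A=2(Kf)(p)$.

Finally, let $c_n=4^{-n}\binom{2n}{n}$ be the Taylor coefficients of $(1-z)^{-1/2}$. For $\ell=0,1$ and $0\leq r'<r$,
\begin{equation}\label{eq:angular}
\frac1{2\pi}\int_0^{2\pi}\frac{\cos(\ell\theta)\,d\theta}{|r-r'e^{i\theta}|}=\frac1r\Phi_\ell\Big(\frac{r'}r\Big),\qquad \Phi_\ell(x)=\sum_{n\geq0}c_nc_{n+\ell}\,x^{2n+\ell}.
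\end{equation}
Hence $K$ preserves each of the cones $\{\phi(|p|):\phi\geq0\}$ and $\{\phi(|p|)\,\omega_p:\phi\geq0\}$, where $\omega_p=p/|p|$. In particular $K\omega=|p|\,g(1/|p|)\,\omega_p$, where
\begin{equation}\label{eq:g}
g(1/r)=\frac12\int_0^1\Phi_1(x)\,x\,dx+\frac12\int_r^1\Phi_1(x)\,\frac{dx}{x^2}=\frac14\log\frac1r+O(1)
\end{equation}
is the positive function which describes the enhancement of the Fermi velocity in~\cite{HLS}.

\section{Mass generation in free graphene}\label{sec:free}

In this section $\nu=0$. Let $\vec\sigma=(\sigma_1,\sigma_2,\sigma_3)$ and regard $\R^2$ as a subspace of $\R^3$. The translation-invariant states are given by
$$\gamma_{\rm ren}=\tfrac12\big(a(p)-m(p)\cdot\vec\sigma\big),\qquad (a,m):B\to\R\times\R^3,\qquad |a|+|m|\leq1 .$$
By~\eqref{eq:HF}, the energy per unit area of a neutral state of this form is $(2\pi)^{-2}J(a,m)$, where
$$J(a,m)=-\vF\int_Bp\cdot m\,dp-\frac12\pscal{m,Km}-\frac12\pscal{a,Ka}.$$
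We call \emph{vacuum} any minimizer of $J$. We do not impose neutrality, since the minimizers will have $a=0$.

A field of unit vectors $n:B\to\R^3$ is \emph{self-consistent} if
$$h:=\vF\,p+Kn=E\,n\qquad\text{with }E=|h|>0\text{ a.e.}$$
To such a field we attach the operators
\begin{equation}\label{eq:objects}
S=n\cdot\vec\sigma,\qquad P=\frac{1-S}2,\qquad \cD=ES=\vF\,\sig\cdot p-X_{P-1/2},\qquad H=E-K .
\end{equation}
They are all bounded, and $P=\1(\cD<0)$. The field $n=\omega_p$ is always self-consistent. It gives the massless Dirac sea $P^0_-=\1(\sig\cdot p<0)$, with
$$E^0(p)=|p|\big(\vF+g(1/|p|)\big),\qquad H^0=E^0-K .$$
The critical velocity is
\begin{equation}\label{eq:vc}
\vc=\sup_{\phi\in L^2(B)\setminus\{0\}}\frac{\pscal{\phi,K\phi}-\pscal{\phi,|p|\,g(1/|p|)\phi}}{\pscal{\phi,|p|\phi}}.
\end{equation}
Thus $\vF\geq\vc$ if and only if $H^0\geq0$, and $\vc$ is the number denoted by $h^{-1}(2)$ in~\cite{BM}.

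\begin{lemma}[Expansion around a self-consistent state]\label{lem:identity}
If $n$ is self-consistent, then
\begin{equation}\label{eq:identity}
2J(a,m)-2J(0,n)=\pscal{m-n,H(m-n)}+\pscal{a,Ha}+\int_BE\,(1-|m|^2-a^2)\,dp .
\end{equation}
\end{lemma}

\begin{proof}
The left side equals $-2\int h\cdot(m-n)-\pscal{m-n,K(m-n)}-\pscal{a,Ka}$, and $-2h\cdot(m-n)=E\,(|m-n|^2+1-|m|^2)$.
\end{proof}

\begin{theorem}[The vacua]\label{thm:free}
We have $0.82<\vc<0.83$.

\smallskip\noindent{\rm(i)} If $\vF\geq\vc$, then $P^0_-$ is the only vacuum. Moreover $H^0\geq0$ and $\ker H^0=\{0\}$.

\smallskip\noindent{\rm(ii)} If $0<\vF<\vc$, there are exactly two vacua $P_\uparrow$ and $P_\downarrow$. They come from continuous self-consistent fields $n=(n_\parallel\,\omega_p,\pm s)$, where $n_\parallel$ and $s$ are radial, $n_\parallel>0$ for $p\neq0$, and $s\geq c>0$. Their mean-field operators
$$\cD=E\,n_\parallel\,\sig\cdot\omega_p\pm\mu\,\sigma_3,\qquad \mu=Ks\geq c>0,$$
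have a spectral gap around $0$. The operator $H$, which is the same for both vacua, satisfies $Hs=0$ and
\begin{equation}\label{eq:gapH}
\pscal{\phi,H\phi}\geq\frac1{8\pi}\Big(\|s\|^2\|\phi\|^2-|\pscal{s,\phi}|^2\Big)\qquad\text{for all }\phi\in L^2(B).
\end{equation}
\end{theorem}

The uniqueness in (i) is the result of~\cite{HLS}. We reprove it because we need the statement about the kernel.

\begin{proof}
The bounds on $\vc$ are proved in the Appendix. For $\phi\in L^2(B)$, let $\phi^\sharp\geq0$ be the radial function whose square is the angular mean of $|\phi|^2$. Averaging over rotations and using the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:radial}
\pscal{\phi^\sharp,H^0\phi^\sharp}\leq\pscal{\phi,H^0\phi}.
\end{equation}

(i) Here $H^0\geq0$. If its kernel is not trivial, then by~\eqref{eq:radial} it contains a radial $\phi\geq0$, and $\phi=K\phi/E^0$ is positive. Put $r=e^{-t}$ and $U(t)=\int_r^1\phi(r')\,dr'$. Since $\Phi_0\geq1$, we have $K\phi(r)\geq U(t)/2$. By~\eqref{eq:g}, $E^0\leq r(t+C)/4$. Therefore
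$$U'(t)=r\phi(r)\geq\frac{2U(t)}{t+C},$$
and $U$ grows at least quadratically. This contradicts the Cauchy-Schwarz bound $U(t)\leq\|\phi\|\sqrt t$. So $\ker H^0=\{0\}$, and~\eqref{eq:identity} shows that $(0,\omega)$ is the only minimizer of $J$.

(ii) By~\eqref{eq:radial} and density, there is a radial function
\begin{equation}\label{eq:unstable}
0\leq\phi\in C_c^\infty(B\setminus\{0\})\qquad\text{with}\qquad\pscal{\phi,H^0\phi}<0 .
\end{equation}
Consider the fields $m=(m_\parallel\,\omega_p,m_3)$ with $m_\parallel,m_3\geq0$ radial and $|m|\leq1$. They form a weakly compact subset of $L^2$. As $K$ is compact, $J(0,\cdot)$ has a minimizer $n=(n_\parallel\,\omega_p,s)$ in this set. By~\eqref{eq:angular}, the field $h=\vF p+Kn$ satisfies $h\cdot\omega_p\geq\vF|p|$, and $m=h/|h|$ belongs to the set. Since $K\geq0$,
$$0\leq J(0,m)-J(0,n)\leq-\int_Bh\cdot(m-n)=-\int_B\big(|h|-h\cdot n\big).$$
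Hence $n=h/|h|$ is self-consistent.

If $s$ vanished identically, we would have $n=\omega$. But for $m=(\sqrt{1-\eps^2\phi^2}\,\omega_p,\eps\phi)$, Lemma~\ref{lem:identity} gives
$$2J(0,m)-2J(0,\omega)=\eps^2\pscal{\phi,H^0\phi}+O(\eps^4),$$
which is negative for small $\eps$. So $s\neq0$, and $\mu=Ks$ is continuous and positive on $\overline B$. It follows that $E\geq\mu\geq c$, that $n$ is continuous, and that $s=\mu/E\geq c$. The equation $Es=Ks$ yields
$$\pscal{\psi,H\psi}=\frac1{8\pi}\iint_{B\times B}\frac{|s(q)\psi(p)-s(p)\psi(q)|^2}{s(p)s(q)\,|p-q|}\,dp\,dq\qquad\text{for all }\psi\in L^2(B).$$
The denominator is at most $2$, which proves~\eqref{eq:gapH}.

By~\eqref{eq:identity}, $(0,n)$ is now a global minimizer of $J$. Moreover, $(a,m)$ is a minimizer if and only if $|m|^2+a^2=1$, $a=b_0s$ and $m=n+sb$ for some constants $b_0\in\R$, $b\in\R^3$. In that case
$$2n\cdot b+s\,(|b|^2+b_0^2)=0 .$$
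The angular dependence forces $b_1=b_2=0$. In particular $m\neq0$, so that $|a|+|m|\leq1=a^2+|m|^2$ gives $a=0$. We are left with $b_3(2+b_3)=0$, which gives the two stated vacua.
\end{proof}

From now on $P$ is a vacuum, and $S,E,\cD,H$ are as in~\eqref{eq:objects}. In both phases $H\geq0$. The logarithm in~\eqref{eq:g} provides some compactness, as it did in~\cite{HLS}.

\begin{lemma}[Birman-Schwinger operator]\label{lem:compact}
The operator $\cB=E^{-1/2}KE^{-1/2}$ is compact, and $0\leq\cB\leq1$.
\end{lemma}

\begin{proof}
The inequalities mean that $0\leq K\leq E$. The operator $K^{1/2}E^{-1/2}\1(|p|\geq\eps)$ is compact for every $\eps>0$. By~\eqref{eq:Kato},
$$\|K^{1/2}E^{-1/2}\1(|p|<\eps)\|^2\leq\kappa\sup_{|p|<\eps}\frac{|p|}{E(p)},$$
and this tends to $0$ with $\eps$ in both phases.
\end{proof}

\section{Ground states in the presence of a defect}\label{sec:defects}

\subsection{The relative energy of an arbitrary state}

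For a state $\gamma$, let $Q=\gamma-P$, $Q^{++}=(1-P)Q(1-P)$ and $Q^{--}=PQP$. The density $\rho_Q$ equals $\rho_{\gamma_{\rm ren}}$. As observed in~\cite{BBHS}, the operator $Q^{++}-Q^{--}$ dominates $Q^2$. More precisely,
\begin{equation}\label{eq:T}
T:=Q^{++}-Q^{--}=\tfrac12(SQ+QS)=Q^2+(\gamma-\gamma^2).
\end{equation}
Let $\cK_P$ be the set of states with finite relative kinetic energy $\tr(\cD Q):=\tr(E^{1/2}TE^{1/2})$. Formally subtracting the energy of $P$ from~\eqref{eq:HF} gives the BDF energy
\begin{equation}\label{eq:BDF}
\cE^\nu_{\rm BDF}(Q)=\tr(\cD Q)-\frac12\iint\frac{|Q(x,y)|^2}{|x-y|}\,dx\,dy+\frac12D(\rho_Q,\rho_Q)-D(\rho_Q,\nu)
\end{equation}
on $\cK_P$. Here $\nu\in\cC$, and the energy is $+\infty$ if $\rho_Q\notin\cC$. For $P=P^0_-$, this is the functional of~\cite{HLS}.

The exchange term is $\int\pscal{Q_y,K^yQ_y}\,dy$. By~\eqref{eq:T}, the first two terms of~\eqref{eq:BDF} therefore add up to
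\begin{equation}\label{eq:G}
\cG(\gamma):=\tr\big(E^{1/2}(\gamma-\gamma^2)E^{1/2}\big)+\int_{\R^2}\pscal{Q_y,H^yQ_y}\,dy .
\end{equation}
Since $H$ is bounded and non-negative, \eqref{eq:G} defines an element of $[0,\infty]$ for \emph{every} state. It does not depend on the choice of the vacuum, because $P_\downarrow-P_\uparrow=s(p)\sigma_3$ and $Hs=0$. For an arbitrary state we set
$$\cE^\nu(\gamma):=\cG(\gamma)+\frac12D(\rho_Q,\rho_Q)-D(\rho_Q,\nu)\geq-\frac12D(\nu,\nu),$$
again with the value $+\infty$ if $\rho_Q\notin\cC$. On $\cK_P$ we have $\cE^\nu(\gamma)=\cE^\nu_{\rm BDF}(Q)$.

\subsection{Stability of the vacua}

The next result shows that, for $\vF\neq\vc$, this extension creates no new state of finite energy.

\begin{theorem}[States of finite energy]\label{thm:finite}
Let $\vF>0$. Then $\cG(\gamma)=0$ if and only if $\gamma$ is a vacuum. If $\cG(\gamma)<\infty$, the following holds.

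\smallskip\noindent{\rm(i)} For $\vF>\vc$, we have $\gamma\in\cK_{P^0_-}$ and $\tr(\cD Q)\leq C\cG(\gamma)$.

\smallskip\noindent{\rm(ii)} For $\vF=\vc$, we have $Q(x+z,y+z)\to0$ as $|z|\to\infty$, for all $x,y$.

\smallskip\noindent{\rm(iii)} For $\vF<\vc$, there is exactly one $P\in\{P_\uparrow,P_\downarrow\}$ such that $\gamma\in\cK_P$. For this vacuum,
\begin{equation}\label{eq:coercive}
\|Q\|_{\gS^2}^2\leq\tr(Q^{++}-Q^{--})\leq C\big(\cG(\gamma)+\cG(\gamma)^2\big).
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:proof-finite}. One consequence is that no crystal can compete with the vacua.

\begin{corollary}[Periodic states]
Let $\vF>0$, $\nu=0$, and let $\gamma$ commute with the translations of a lattice. Unless $\gamma$ is a vacuum, its energy per unit area is strictly larger than that of $P$.
\end{corollary}

\begin{proof}
The direct term is non-negative and vanishes for $P$, so we drop it. Let $\utr$ be the trace per unit area, which is cyclic on periodic operators on $\gH$, and let $\mathcal M$ be the mean over $y$ in a cell. The remaining energy is
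$$\vF\,\utr(\sig\cdot p\,\gamma_{\rm ren})-\mathcal M\pscal{(\gamma_{\rm ren})_y,K^y(\gamma_{\rm ren})_y}.$$
We expand around $P$, using $2K^y(P-1/2)_y=(X_{P-1/2})_y$ and~\eqref{eq:T}. The excess energy is
$$\utr(\cD Q)-\mathcal M\pscal{Q_y,K^yQ_y}=\utr\big(E^{1/2}(\gamma-\gamma^2)E^{1/2}\big)+\mathcal M\pscal{Q_y,H^yQ_y}\geq0 .$$
If it vanishes, then $\cG(\gamma)=0$ and $\gamma$ is a vacuum.
\end{proof}

The change of reference state below $\vc$ cannot be avoided. The following is an analogue of the instability found in three dimensions by Chaix, Iracane and Lions~\cite{CIL}.

\begin{proposition}[Instability of the massless sea]
Let $0<\vF<\vc$ and $\nu\in\cC$. The BDF energy~\eqref{eq:BDF} built from $P^0_-$ and $E^0$ is not bounded from below.
\end{proposition}

\begin{proof}
In this proof $S=\sig\cdot\omega_p$. Take $\phi$ as in~\eqref{eq:unstable} and a real $\chi\neq0$ with $\hat\chi\in C_c^\infty$. Let $\chi_L=\chi(\cdot/L)$ and
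$$Z_0=\phi(p)\chi_L(x)\sigma_3,\qquad Y=\tfrac12(Z_0+Z_0^*),\qquad Z=\tfrac12(Y-SYS).$$
For large $L$, the operator $Z$ acts on $\gH$, anticommutes with $S$ and is bounded uniformly in $L$. Its kernel in Fourier space is
$$\frac1{2\pi}\,\widehat{\chi_L}(p-q)\,\frac{\phi(p)+\phi(q)}4\,\big(\sigma_3-S(p)\sigma_3S(q)\big).$$
Since $S(p)\sigma_3S(p)=-\sigma_3$, we get $\|Z-Z_0\|_{\gS^2}=O(1)$, whereas $\|Z_0\|_{\gS^2}=O(L)$. The operator
$$\gamma=\tfrac12+\big(-\tfrac12S+\eps Z\big)(1+4\eps^2Z^2)^{-1/2}$$
is an orthogonal projection, and $Q=\gamma-P^0_-$ satisfies $\|Q-\eps Z\|_{\gS^2}=O(\eps^2L)$. The charge conjugation $u\mapsto\sigma_1\overline u$ anticommutes with $S$ and $Z$, hence with $Q$, so that $\rho_Q=0$. By~\eqref{eq:T}, the BDF energy of $Q$ is $\int\pscal{Q_y,(H^0)^yQ_y}\,dy$. This quadratic form is continuous for the Hilbert-Schmidt norm. Comparing $Q$ with $\eps Z_0$, we find that the energy is
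$$\frac{\eps^2L^2}{2\pi^2}\|\chi\|_{L^2}^2\pscal{\phi,H^0\phi}+O(\eps^3L^2+L).$$
We fix a small $\eps$ and let $L\to\infty$.
\end{proof}

\subsection{Existence of minimizers}

For a state with $\rho_Q\in\cC$, the mean-field operator is
\begin{equation}\label{eq:MF}
\cD_\gamma=\vF\,\sig\cdot p+\Pi V\Pi-X_{\gamma-1/2}=\cD+\Pi V\Pi-X_Q,\qquad V=(\rho_Q-\nu)*\frac1{|x|}.
\end{equation}
It is bounded and self-adjoint on $\gH$, by~\eqref{eq:X} and because $\hat V$ is integrable on $\{|k|\leq2\}$.

\begin{theorem}[Ground states at every Fermi velocity]\label{thm:main}
Let $\vF>0$ and $\nu\in\cC$. Then $\cE^\nu$ attains its minimum on the set of all states. At least one minimizer is an orthogonal projection, and every such minimizer solves the Hartree-Fock equation
\begin{equation}\label{eq:SCF}
\gamma=\1_{\mathcal I}(\cD_\gamma),\qquad\text{with }\mathcal I=(-\infty,0)\text{ or }\mathcal I=(-\infty,0].
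\end{equation}
If $\vF\neq\vc$, then for each vacuum $P$ such a minimizer can be found in $\cK_P$, where it minimizes the BDF energy~\eqref{eq:BDF}. In particular, there are at least two ground states when $\vF<\vc$.
\end{theorem}

\begin{remark}\label{rmk:critical}
At $\vF=\vc$, the theorem gives a solution of~\eqref{eq:SCF} which tends to $P^0_-$ at infinity in the sense of Theorem~\ref{thm:finite}(ii). Its energy is at most the infimum of~\eqref{eq:BDF} over $\cK_{P^0_-}$, and no perturbation of finite rank can lower it. We do not prove that its kinetic and exchange energies are separately finite, nor that the infimum over $\cK_{P^0_-}$ equals the minimum over all states.
\end{remark}

\section{Proof of Theorem~\ref{thm:finite}}\label{sec:proof-finite}

The vacua clearly have $\cG=0$. Conversely, suppose that $\cG(\gamma)=0$. If $\vF\geq\vc$, then $Q_y\in\ker H^y=\{0\}$ for almost every $y$, so $Q=0$. If $\vF<\vc$, the same conclusion will follow from~\eqref{eq:coercive}.

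For (i), we use~\eqref{eq:vc} and~\eqref{eq:Kato} to get $E-K\geq(\vF-\vc)|p|\geq\kappa^{-1}(\vF-\vc)K$. Hence $H\geq cE$, and~\eqref{eq:T} gives $\cG(\gamma)\geq c\tr(\cD Q)$.

For (ii), let $w(y)=Q_y(\cdot+y)=e^{iy\cdot p}Qe^{-iy\cdot p}\Pi_0$. This is a bounded Lipschitz function of $y$, since $|p|\leq1$ on $\gH$. The function $\pscal{w(y),Hw(y)}$ is Lipschitz and integrable, so it tends to $0$ at infinity. Thus $Hw(y)\to0$. As $H$ has dense range, $w(y)$ tends to $0$ weakly, and therefore pointwise.

We turn to (iii), and write $\cG$ for $\cG(\gamma)$. Since $E\geq c$, we have
\begin{equation}\label{eq:mixed}
\|\gamma-\gamma^2\|_{\gS^2}^2\leq\tr(\gamma-\gamma^2)\leq C\cG .
\end{equation}
We extend $s(p)$ and $S(p)$ by zero outside $B$. For either vacuum, consider the quadratic forms
$$\mathfrak q_k(M)=\int_Bs(p)^2\,\big|S(p)M+MS(p-k)\big|^2\,dp,\qquad M\in\C^{2\times2},$$
which depend continuously on $k\in\R^2$. If $\mathfrak q_0(M)=0$, then $M$ anticommutes with all the matrices $n(p)\cdot\vec\sigma$. The vectors $n(p)$ span $\R^3$, because $s>0$ and $n_\parallel>0$. So $M$ anticommutes with $\sigma_1\sigma_2\sigma_3=i$, and $M=0$. We can therefore fix $k_0\in(0,1)$ such that, for both vacua,
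\begin{equation}\label{eq:qk}
\mathfrak q_k(M)\geq c|M|^2\qquad\text{for }|k|\leq k_0 .
\end{equation}

\medskip\noindent\emph{Step 1: Extraction of the zero mode.}
Let $s_y$ be the scalar kernel of $s(p)$, centered at $y$. It spans the kernel of $H^y$ on scalar functions. We project $(\gamma-P_\uparrow)_y$ onto it:
$$(\gamma-P_\uparrow)_y=s_yA(y)+R_y,\qquad A(y)=\|s_y\|^{-2}\int\overline{s_y(x)}\,(\gamma-P_\uparrow)(x,y)\,dx .$$
The matrix-valued function $A$ is bounded, and $\int\|R_y\|^2dy\leq C\cG$ by~\eqref{eq:gapH}. In terms of operators on $L^2(\R^2,\C^2)$, this says that
\begin{equation}\label{eq:decomp}
\gamma-P_\uparrow=s(p)A(x)+R,\qquad\|R\|_{\gS^2}^2\leq C\cG .
\end{equation}

\medskip\noindent\emph{Step 2: The cut-off controls the oscillations of $A$.}
The left side of~\eqref{eq:decomp} vanishes on $\gH^\perp$, and $s\geq c$ on $B$. Hence
$$\|\Pi A(x)(1-\Pi)\|_{\gS^2}^2\leq C\cG .$$
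In Fourier space, the kernel of $A(x)$ is the distribution $(2\pi)^{-1}\hat A(p-q)$. It is thus an $L^2$ function on the open set $\{|p|<1<|q|\}$. The difference $k=p-q$ takes every non-zero value on this set, so $\hat A$ is locally square integrable away from $0$. The slice at fixed $k$ has area $|B\setminus(B+k)|\geq c\min(|k|,1)$. Therefore
\begin{equation}\label{eq:H12}
\int_{k\neq0}\min(|k|,1)\,|\hat A(k)|^2\,dk\leq C\cG .
\end{equation}

Let $A_1$ and $A_2$ be the inverse Fourier transforms of the functions $\hat A\,\1(0<|k|\leq k_0)$ and $\hat A\,\1(|k|>k_0)$. The first of these functions is integrable by~\eqref{eq:H12}, so $A_1$ is bounded. By~\eqref{eq:H12} and the Sobolev embedding $\dot H^{1/2}(\R^2)\subset L^4(\R^2)$,
$$\|A_1\|_{L^4}^2+\|A_2\|_{L^2}^2\leq C\cG .$$
The Fourier transform of $A-A_1-A_2$ is supported at the origin. This function is thus a polynomial in $L^\infty+L^2$, that is, a constant matrix $A_\infty$. Let $\gamma_\infty=P_\uparrow+s(p)A_\infty$ and $R'=R+s(p)A_2(x)$. We use the Kato-Seiler-Simon inequality $\|f(p)u(x)\|_{\gS^r}\leq C\|f\|_{L^r}\|u\|_{L^r}$ for $r=2,4$, see~\cite[Thm.~4.1]{Simon}. It gives
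\begin{equation}\label{eq:S4}
\gamma-\gamma_\infty=s(p)A_1(x)+R',\qquad \|R'\|_{\gS^2}^2+\|\gamma-\gamma_\infty\|_{\gS^4}^2\leq C\cG .
\end{equation}

\medskip\noindent\emph{Step 3: The state at infinity is a vacuum.}
By~\eqref{eq:mixed} and~\eqref{eq:S4}, the operators $\gamma_\infty-\gamma_\infty^*$ and $\gamma_\infty-\gamma_\infty^2$ are compact. They commute with translations, so they vanish. Thus $\gamma_\infty$ is a translation-invariant orthogonal projection. Its parameters satisfy $|m|^2+a^2=1$, and $a$ and $m-n$ are constant multiples of $s$. By Lemma~\ref{lem:identity}, it is a vacuum. We now take $P=\gamma_\infty$ and $Q=\gamma-P$.

\medskip\noindent\emph{Step 4: The Pauli principle controls the size of $A_1$.}
By~\eqref{eq:T}, \eqref{eq:mixed} and~\eqref{eq:S4},
$$\|SQ+QS\|_{\gS^2}^2\leq8\|Q\|_{\gS^4}^4+8\|\gamma-\gamma^2\|_{\gS^2}^2\leq C(\cG+\cG^2).$$
The same bound then holds for the anticommutator of $S$ with $s(p)A_1(x)=Q-R'$. Its kernel in Fourier space is
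$$\frac{s(p)}{2\pi}\Big(S(p)\hat A_1(p-q)+\hat A_1(p-q)S(q)\Big).$$
Using~\eqref{eq:qk}, we obtain
$$c\|A_1\|_{L^2}^2\leq\int\mathfrak q_k\big(\hat A_1(k)\big)\,dk\leq C(\cG+\cG^2).$$
Together with~\eqref{eq:S4}, this gives $\|Q\|_{\gS^2}^2\leq C(\cG+\cG^2)$. Now~\eqref{eq:coercive} follows from~\eqref{eq:T} and~\eqref{eq:mixed}. As $E$ is bounded, $\gamma\in\cK_P$. Finally, $\cK_{P_\uparrow}$ and $\cK_{P_\downarrow}$ are disjoint, because $E\geq c$ and $P_\uparrow-P_\downarrow$ is not Hilbert-Schmidt.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

\noindent\emph{Step 1: Lower semi-continuity.}
Let $\gamma_j\to\gamma$ be states converging in the weak operator topology. We claim that
\begin{equation}\label{eq:lsc}
\liminf_{j\to\infty}\cG(\gamma_j)\geq\cG(\gamma).
\end{equation}
The first term in~\eqref{eq:G} is concave and may jump upwards in the limit. We show that any such jump is paid for by the second term, at large values of $y$.

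Fix an orthonormal basis $(f_i)$ of $\gH$ with bounded Fourier transforms, and let $F$ be the projection onto its first $N$ vectors. For $0<\eps<1$, let $G=\1(\cB>\eps)$. By Lemma~\ref{lem:compact}, $G$ has finite rank and $1-\cB\geq(1-\eps)(1-G)$. If $(g_l)$ is an orthonormal basis of the range of $G$, Plancherel's formula gives
$$\int\|FG^y\|_{\gS^2}^2\,dy=(2\pi)^2\sum_{i\leq N}\sum_l\int_B|\hat f_i(p)^*\hat g_l(p)|^2\,dp<\infty .$$
For $u\in\gH$ and $w=E^{1/2}u$, we have
\begin{align*}
\pscal{u,H^yu}=\pscal{w,(1-\cB^y)w}&\geq(1-\eps)\|F(1-G^y)w\|^2\\
&\geq(1-\eps)^2\|Fw\|^2-\eps^{-1}\|FG^y\|_{\gS^2}^2\|w\|^2 .
\end{align*}
We apply this to the columns of $Q_{j,y}=(\gamma_j-P)_y$, which have norm at most $1$. This gives
\begin{equation}\label{eq:key}
\pscal{Q_{j,y},H^yQ_{j,y}}\geq(1-\eps)^2\|FE^{1/2}Q_{j,y}\|^2-\xi(y),
\end{equation}
with a function $\xi\in L^1(\R^2)$ that does not depend on $j$. On the other hand, by~\eqref{eq:T},
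\begin{equation}\label{eq:finiterank}
\tr\big(FE^{1/2}(\gamma_j-\gamma_j^2)E^{1/2}\big)=\tr\big(FE^{1/2}T_jE^{1/2}\big)-\int\|FE^{1/2}Q_{j,y}\|^2\,dy .
\end{equation}
The first term of $\cG(\gamma_j)$ is at least $(1-\eps)^2$ times~\eqref{eq:finiterank}. In the second term we use~\eqref{eq:key} for $|y|>L$. The integrals of $\|FE^{1/2}Q_{j,y}\|^2$ over $\{|y|>L\}$ cancel, and we are left with
\begin{multline*}
\cG(\gamma_j)\geq(1-\eps)^2\bigg(\tr\big(FE^{1/2}T_jE^{1/2}\big)-\int_{|y|\leq L}\|FE^{1/2}Q_{j,y}\|^2\,dy\bigg)\\
+\int_{|y|\leq L}\pscal{Q_{j,y},H^yQ_{j,y}}\,dy-\int_{|y|>L}\xi(y)\,dy .
\end{multline*}
As $j\to\infty$, we have $T_j\to T$ weakly, and $Q_{j,y}\to Q_y$ weakly for each $y$. The large parenthesis converges, by dominated convergence and because $F$ has finite rank. The next integral is lower semi-continuous, by Fatou's lemma and $H^y\geq0$. We then let $L\to\infty$ and use~\eqref{eq:finiterank} for $\gamma$. The result is
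$$\liminf_{j\to\infty}\cG(\gamma_j)\geq(1-\eps)^2\tr\big(FE^{1/2}(\gamma-\gamma^2)E^{1/2}\big)+\int\pscal{Q_y,H^yQ_y}\,dy .$$
Letting $N\to\infty$ and $\eps\to0$ proves~\eqref{eq:lsc}.

Now let $(\gamma_j)$ be a minimizing sequence for $\cE^\nu$. The infimum is finite, since $\cE^\nu(P)=0$. After extraction, $\gamma_j$ converges weakly to a state $\gamma$. The densities $\rho_{Q_j}$ are uniformly bounded and converge pointwise to $\rho_Q$. They are also bounded in $\cC$, because $\cG\geq0$, so they converge to $\rho_Q$ weakly in $\cC$. Together with~\eqref{eq:lsc}, this shows that $\gamma$ is a minimizer.

\medskip\noindent\emph{Step 2: Perturbations of finite rank.}
Let $\cE^\nu(\gamma)<\infty$, and let $\delta$ be an operator of finite rank such that $\gamma+\delta$ is a state. We show that the usual expansion
\begin{equation}\label{eq:variation}
\cE^\nu(\gamma+\delta)=\cE^\nu(\gamma)+\tr(\cD_\gamma\delta)+\frac12D(\rho_\delta,\rho_\delta)-\frac12\iint\frac{|\delta(x,y)|^2}{|x-y|}\,dx\,dy
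\end{equation}
holds, even if $\gamma\notin\cK_P$.

For bounded operators $A,M$ on $\gH$, the function $y\mapsto\pscal{\delta_y,MA_y}$ is the density of $\delta MA$. Its $L^1$ norm is at most $\|\delta\|_{\gS^1}\|M\|\|A\|$, and its integral against $e^{-ik\cdot y}$ is $\tr(\delta MA\,\Pi e^{-ik\cdot x}\Pi)$. We take $M=E$ with $k=0$, and then $M=\Pi e^{ik\cdot x}\Pi$. By~\eqref{eq:Ky}, \eqref{eq:X} and Fubini's theorem,
$$\int\pscal{\delta_y,H^yA_y}\,dy=\tr\Big(\delta\big(EA-\tfrac12X_A\big)\Big),$$
and the integral converges absolutely. Hence the second term of~\eqref{eq:G} changes by
$$2\,{\rm Re}\tr(\delta EQ)+\tr(E\delta^2)-\tr(X_Q\delta)-\tfrac12\tr(\delta X_\delta).$$
By~\eqref{eq:T}, the first term changes by $\tr(\cD\delta)-2\,{\rm Re}\tr(\delta EQ)-\tr(E\delta^2)$. Adding the change in the direct term gives~\eqref{eq:variation}. The last two terms of~\eqref{eq:variation} are $O(\|\delta\|_{\gS^1}^2)$. They cancel each other when $\delta$ has rank one.

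\medskip\noindent\emph{Step 3: The Hartree-Fock equation.}
Let $\gamma$ be any minimizer. We apply~\eqref{eq:variation} to $\delta=e^{tZ}\gamma e^{-tZ}-\gamma$, with $Z=-Z^*$ of finite rank. The term of order $t$ must vanish, so $[\gamma,\cD_\gamma]=0$. For $\|u\|\leq1$, the rank-one perturbations
$$-|\sqrt\gamma\,u\rangle\langle\sqrt\gamma\,u|\qquad\text{and}\qquad|\sqrt{1-\gamma}\,u\rangle\langle\sqrt{1-\gamma}\,u|$$
are admissible. They give $\gamma\cD_\gamma\leq0\leq(1-\gamma)\cD_\gamma$. Consequently
$$\gamma=\1_{(-\infty,0)}(\cD_\gamma)+\gamma_0,$$
where $0\leq\gamma_0\leq1$ acts on $\mathcal N=\ker\cD_\gamma$.

The rest of the argument is that of Lieb~\cite{Lieb} and of Bach, Lieb, Loss and Solovej~\cite{BLLS}, which is also used in~\cite{HLS}. Assume that $\gamma_0$ is neither $0$ nor the identity of $\mathcal N$. The ranges of $\sqrt{\gamma_0}$ and $\sqrt{1-\gamma_0}$ in $\mathcal N$ are then non-trivial, and together they span $\mathcal N$. If $\dim\mathcal N\geq2$, we can choose linearly independent vectors $u_1$ in the first range and $u_2$ in the second. When they are small enough, $\delta=|u_2\rangle\langle u_2|-|u_1\rangle\langle u_1|$ is admissible, and by~\eqref{eq:variation} it changes the energy by
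$$-\frac12\iint\frac{|u_1(x)\otimes u_2(y)-u_2(x)\otimes u_1(y)|^2}{|x-y|}\,dx\,dy<0 .$$
This is impossible. So $\dim\mathcal N=1$, and $\gamma$ is not a projection. This proves that every minimizer which is a projection solves~\eqref{eq:SCF}. In the remaining case $\gamma_0$ has rank one, and~\eqref{eq:variation} shows that the projection $\gamma-\gamma_0$ is also a minimizer.

\medskip\noindent\emph{Step 4: The class of the minimizer.}
Let $\gamma$ be a minimizing projection and $\vF\neq\vc$. By Theorem~\ref{thm:finite}, $\gamma\in\cK_P$ for some vacuum $P$. On this set $\cE^\nu$ is the BDF energy. For $\vF>\vc$ the proof is complete. For $\vF<\vc$, consider the anti-unitary map $\Theta u=\sigma_2\overline u$. It commutes with $E$ and with every $H^y$, it preserves densities, and $\Theta P_\uparrow\Theta^{-1}=P_\downarrow$. Hence $\Theta\gamma\Theta^{-1}$ is a minimizing projection in the class of the other vacuum.\qed

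\appendix
\section{The critical velocity}

We prove that $0.82<\vc<0.83$ by exhibiting an approximate optimizer in~\eqref{eq:vc}. Let
$$r=|p|,\qquad t=\log\frac1r,\qquad b=\log4,\qquad u=t+b,\qquad\phi_0=\frac ur .$$

\begin{lemma}
For $0<r<1$, we have $K\phi_0=r\big(W(r)+g(1/r)\big)\phi_0$, where
$$W=\log2+\frac18+\frac\Sigma u,\qquad\Sigma=\sum_{n\geq1}\frac{c_n^2}{4n}\,r^{2n}\Big(\frac{2n+1}{2n+2}\,t+d_n\Big),\qquad d_n=\frac1{2n}-\frac b{2n+2}.$$
\end{lemma}

\begin{proof}
For $0<z<1$, we have $(4\pi)^{-1}\int_{\R^2}|q|^{-1-z}|p-q|^{-1}dq=M(z)\,r^{-z}$, with
\begin{equation}\label{eq:M}
M(z)=\frac{\Gamma(\frac z2)\,\Gamma(\frac{1-z}2)}{4\,\Gamma(1-\frac z2)\,\Gamma(\frac{1+z}2)}=\frac12\sum_{n\geq0}c_n^2\Big(\frac1{2n+z}+\frac1{2n+1-z}\Big).
\end{equation}
The first expression is the composition formula for Riesz potentials~\cite[Sec.~5.10]{LL}, and the second follows from~\eqref{eq:angular}. Their equality extends meromorphically to $\C$. Near $0$, the function $\log(2zM(z))$ is odd, with derivative $(\Gamma'/\Gamma)(1)-(\Gamma'/\Gamma)(1/2)=b$ at the origin. Thus $2zM(z)=e^{bz}+O(z^3)$. Subtracting the integral over $|q|>1$, we find
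$$K\big(r^{-1-z}\big)=M(z)\,r^{-z}-\frac12\sum_{n\geq0}\frac{c_n^2r^{2n}}{2n+z}=\frac{e^{uz}-1}{2z}-\frac12\sum_{n\geq1}\frac{c_n^2r^{2n}}{2n+z}+O(z^2).$$
The coefficients of $1$ and $z$ are $K(1/r)$ and $K(t/r)$. Hence
\begin{equation}\label{eq:Kphi}
K\phi_0=\frac{u^2}4+\frac{bu}2-\sum_{n\geq1}\frac{c_n^2}{4n}\,r^{2n}\Big(b-\frac1{2n}\Big).
\end{equation}
Next we integrate~\eqref{eq:g} term by term, using $c_{n+1}=\frac{2n+1}{2n+2}c_n$. This gives
\begin{equation}\label{eq:gseries}
g(1/r)=\frac t4+g_0-\sum_{n\geq1}\frac{c_n^2}{4n}\,\frac{2n+1}{2n+2}\,r^{2n},
\end{equation}
where
$$4g_0=\sum_{n\geq1}c_n^2\Big(\frac1{2n}+\frac1{2n+1}\Big)+\sum_{n\geq1}c_n^2\Big(\frac1{2n-1}+\frac1{2n+2}\Big).$$
The first sum equals $b-1$, by the expansion of~\eqref{eq:M} at $z=0$. The second equals $1/2$, because $M(2)=0$. Thus $t/4+g_0=u/4-1/8$. The lemma follows on dividing~\eqref{eq:Kphi} by $u$ and subtracting~\eqref{eq:gseries}.
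\end{proof}

In the estimates below we use $c_n^2\leq1/(\pi n)$, $1.386<b<1.387$, $0.8181<\log2+1/8<0.8182$, and
$$0.153<d_1<0.154,\qquad0<d_2<0.019,\qquad-0.05<d_n<0\quad(n\geq3).$$

\medskip\noindent\emph{Upper bound.}
Since $\phi_0>0$, the Schur test gives $\pscal{\phi,K\phi}\leq\int_B|\phi|^2\,K\phi_0/\phi_0$. Hence $\vc\leq\sup W$. We estimate the terms $n=1$, $n=2$ and $n\geq3$ of $\Sigma$ separately, using $te^{-2nt}\leq1/(2ne)$ for $n\geq2$:
\begin{align*}
\Sigma&\leq\frac1{16}\max_{t\geq0}e^{-2t}\Big(\frac{3t}4+0.154\Big)+\frac9{512}\Big(\frac5{24e}+0.019\Big)+\frac{\zeta(3)-9/8}{8\pi e}\\
&<0.0131+0.0017+0.0012=0.016 .
\end{align*}
Therefore $\vc\leq0.8182+0.016/1.386<0.83$.

\medskip\noindent\emph{Lower bound.}
We insert $\min(\phi_0,j)$ in~\eqref{eq:vc} and let $j\to\infty$. The three integrals have finite limits, by monotone convergence, and we obtain
$$\vc\geq\frac{\int_0^1Wu^2\,dr}{\int_0^1u^2\,dr}=\log2+\frac18+\frac{\int_0^1u\,\Sigma\,dr}{b^2+2b+2}.$$
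Moreover,
$$\Sigma\geq\frac{r^2}{16}\Big(\frac{3t}4+0.153\Big)-0.05\,r^2\sum_{n\geq3}\frac1{4\pi n^2}\geq\frac{r^2}{16}\Big(\frac{3t}4+0.12\Big).$$
As $\int_0^1r^2t^l\,dr=l!/3^{l+1}$, this gives
$$\int_0^1u\,\Sigma\,dr\geq\frac1{16}\Big(\frac1{18}+\frac{0.75\,b+0.12}9+0.04\,b\Big)>0.0149 .$$
Since $b^2+2b+2<6.7$, we conclude that $\vc>0.8181+0.0149/6.7>0.82$.\qed

\end{document}
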